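\documentclass[pra,onecolumn,longbibliography]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\av}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Exact critical atom number and quantum phases of quasi-two-dimensional dipolar droplets in Gaussian state theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quasi-two-dimensional dipolar condensate by minimizing its energy over all multimode Gaussian states, without assuming a density profile or a number of squeezed modes. In the limit of weak dimensionless attraction $g$, we prove that the critical atom number is exactly $a_*/(3g)$, where $a_*\approx11.70$ is the norm of the Townes soliton. Below this number the gas remains weakly bound, with an energy obeying $g\ln|E_0|\to-8\pi(a_*-3gN)/(a_*-2gN)$. We also prove that the ground state is a single-mode squeezed vacuum up to a finite distance beyond the critical number, and that three-body repulsion turns large droplets into squeezed coherent states. Macroscopic squeezing survives at every atom number, so there is no purely coherent phase.
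\end{abstract}

\maketitle

\section{Introduction}

Self-bound droplets have been observed in dipolar and binary Bose-Einstein condensates in a regime where mean-field theory predicts collapse~\cite{Schmitt,Chomaz,Cabrera}. They are usually described by the extended Gross-Pitaevskii equation, in which quantum fluctuations correct the energy of a coherent state~\cite{Petrov15,Wachtler}. A basic observable is the critical atom number (CAN) needed to form a droplet. In two dimensions the kinetic and two-body (2B) energies scale in the same way with the size of the cloud, which makes the CAN a clean test of a theory.

Gaussian state theory (GST) enlarges the variational family to multimode squeezed coherent states~\cite{Shi2018}. Shi, Pan, and Yi found numerically that an attractive condensate is then a single-mode squeezed vacuum state (SVS), whose 2B interaction is tripled~\cite{Shi2019}. A three-body (3B) repulsion is enhanced fifteenfold in the SVS and produces a squeezed coherent state (SCS) at higher density, both in dipolar gases~\cite{Wang2020} and in mixtures~\cite{Pan2022,Tian2023}. For quasi-2D dipolar gases, Wang, Shi, and Yi~\cite{WSY} obtained a phase diagram consisting of an expanding gas, an SVS phase, an SCS phase, and a crossover to a coherent state. In terms of the dimensionless attraction $g$ defined below, their CAN is $4\pi/(3g)$. This value comes from one squeezed mode with a Gaussian profile, and the phase diagram comes from numerical solutions with cylindrical symmetry.

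More is known for coherent states and at fixed atom number. There the mean-field threshold is $a_*/g$, where $a_*\approx11.70$ is the norm of the Townes soliton~\cite{Chiao,Weinstein83}. Nguyen recently derived the corresponding droplet theory for short-range 2B and 3B forces from the many-body problem~\cite{Nguyen}, and Schubert \textit{et al.} studied the dipolar thresholds in the extended Gross-Pitaevskii theory~\cite{Schubert}. Hammer and Son showed that the running of the 2D coupling binds atoms even below the mean-field threshold~\cite{HammerSon}, and Petrov computed the prefactor of this binding energy~\cite{Petrov24}. These results do not apply to GST, which fixes only the mean atom number. Giving a single squeezed mode the Townes profile lowers the estimate of Ref.~\cite{WSY} to $a_*/(3g)$ at once, but that is again only a variational bound. To our knowledge, no matching bound over all Gaussian states has been given.

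In this work we supply such bounds in the weak-coupling limit. We prove that the CAN, defined as the onset of an extensive binding energy, is exactly $a_*/(3g)$. We show that the region identified in Ref.~\cite{WSY} as an expanding gas is in fact an exponentially weakly bound SVS, and we find the exponent in closed form. We prove that the SVS remains the global minimizer over a finite range above the CAN, where we obtain the critical laws for its energy and size. Finally, we prove that large droplets are in the SCS phase and that squeezing never disappears. All results are derived analytically.

Section~\ref{secform} sets up the model and represents Gaussian states by classical random fields. Section~\ref{secres} states and proves the results, and Sec.~\ref{secconc} discusses their scope.

\section{Formulation}\label{secform}

\subsection{Model}

We use the model of Ref.~\cite{WSY}. Atoms of mass $M$ are frozen along $z$ in a harmonic trap of oscillator length $a_z$, and a rotating field multiplies their dipolar interaction by $\chi<0$~\cite{Giovanazzi}. We measure lengths in units of $a_z$ and energies in units of $\hbar^2/(2Ma_z^2)$, and we write $x,y,r$ for vectors in the plane. The Hamiltonian is
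\begin{equation}
\hat H=\int\nabla\hat\psi^\dag\cdot\nabla\hat\psi
+\frac g2\iint W(x-y)\hat\psi^\dag(x)\hat\psi^\dag(y)\hat\psi(y)\hat\psi(x)
+\frac{\gamma g^2}{6}\int\hat\psi^{\dag3}\hat\psi^3 .
\end{equation}
Here $g=\sqrt{32\pi}\,(2|\chi|a_{\rm dd}-a_s)/a_z>0$ and $\gamma g^2=2Mg_3/(\sqrt3\pi\hbar^2a_z^4)\ge0$, where $a_s>0$ is the scattering length, $a_{\rm dd}$ the dipolar length, and $g_3$ the 3B coupling. With $\varepsilon_{\rm dd}=|\chi|a_{\rm dd}/a_s>1/2$ and $\beta=3\varepsilon_{\rm dd}/(2\varepsilon_{\rm dd}-1)>1$, the interaction in momentum space is~\cite{Fischer}
\begin{equation}
\widetilde W(k)=-1+\beta\sqrt{\frac\pi2}\,k\,e^{k^2/2}\,{\rm erfc}\Big(\frac k{\sqrt2}\Big)=\beta-1-\widetilde w(k),\qquad
\widetilde w(k)=\frac{\beta}{\sqrt\pi}\int_{-\infty}^{\infty}\frac{2s^2e^{-s^2}}{k^2+2s^2}\,ds .
\end{equation}
Thus $W(r)=(\beta-1)\delta(r)-w(r)$, where $w$ is a positive superposition of the Bessel functions $K_0(\sqrt2|s||r|)$. It follows that $w$ is positive and radially decreasing, with $\int w=\beta$, $\|w\|\le\beta$, and $w\le C|r|^{-3}$. Here $\|\cdot\|$ is the $L^2$ norm. Moreover, $\widetilde W$ is strictly increasing, $0\le\widetilde W+1\le\min(\beta,\ell k)$, and $(\widetilde W+1)/k\to\ell\equiv\beta\sqrt{\pi/2}$ as $k\to0$.

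The contact terms need a regularization, so we restrict all single-particle wave functions to momenta $k\le\Lambda$. For a mean atom number $N$, we consider the weak-coupling limit
\begin{equation}
g\to0,\qquad \Lambda\to\infty,\qquad g\ln\Lambda\to0,\qquad\text{with }\nu=gN>0,\ \beta,\ \gamma\text{ fixed}.\label{limit}
\end{equation}
The parameters of Ref.~\cite{WSY} at $\varepsilon_{\rm dd}=0.6$ correspond to $g\approx0.020$ and $\beta=9$. Unless stated otherwise, limits refer to Eq.~\eqref{limit}, and constants $C$ may depend on $\nu$, $\beta$, and $\gamma$.

\subsection{Gaussian state theory}

A pure Gaussian state is specified by a coherent wave function $\phi$ and by orthonormal squeezed modes $\varphi_j$ with occupations $N_1\ge N_2\ge\cdots$, all of which can be chosen freely~\cite{Wang2020,WSY}. Its normal and anomalous correlation functions are
\begin{equation}
G(x,y)=\sum_jN_j\varphi_j(x)\varphi_j^*(y),\qquad F(x,y)=\sum_j\sqrt{N_j(N_j+1)}\,\varphi_j(x)\varphi_j(y).
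\end{equation}
We set $\cG=\phi(x)\phi^*(y)+G$, $\cF=\phi(x)\phi(y)+F$, $n_s(x)=G(x,x)$, and $n=|\phi|^2+n_s$. For any kernel we write $A_r(x)=A(x+r,x)$, and for any function $K(u)=\|\nabla u\|^2$ and $\cN(u)=\|u\|^2$. The coherent fraction is $f_c=\cN(\phi)/N$. By Wick's theorem, the energy is $E=T+E_{2B}+E_{3B}$ with $T=K(\phi)+\sum_jN_jK(\varphi_j)$ and
\begin{align}
E_{2B}&=\frac g2\iint W(x-y)\Big[n(x)n(y)+|\cG|^2+|\cF|^2-2|\phi(x)\phi(y)|^2\Big],\label{E2}\\
E_{3B}&=\frac{\gamma g^2}6\int\Big[|\phi|^6+9|\phi|^4n_s+18|\phi|^2n_s^2+6n_s^3+(6|\phi|^2+18n_s)\,{\rm Re}(\phi^2F_0^*)+9n|F_0|^2\Big].\label{E3}
\end{align}
Note that $E_{3B}\ge0$, being the average of a positive operator. Let $E_0$ be the infimum of $E$ over all such states with $\int n=N$. By a \emph{ground state} we mean any family of states with $E/E_0\to1$. This includes exact minimizers whenever they exist.

We need three known inequalities. The first is the Gagliardo-Nirenberg inequality~\cite{Weinstein83},
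\begin{equation}
\int|u|^4\le\frac2{a_*}\cN(u)K(u),\qquad \int|u|^{2p}\le C_p\,\cN(u)K(u)^{p-1}\quad(p=3,4).\label{GN}
\end{equation}
The quartic bound is saturated by the Townes soliton $u_T$, the positive radial solution of $-\nabla^2u+u=u^3$~\cite{Kwong}, for which $\cN=K=\frac12\int u_T^4=a_*$. The second is $K(\sqrt n)\le\sum_aK(v_a)$ for $n=\sum_a|v_a|^2$~\cite{HO}. Together they give
\begin{equation}
\|n\|^2\le2NT/a_*,\qquad \|n^2\|^2\le C_4NT^3.\label{dens}
\end{equation}
The third is the 2D Lieb-Thirring inequality~\cite{LT}: for orthonormal $\varphi_j$ and $0\le\alpha_j\le B$,
\begin{equation}
\Big\|\sum_j\alpha_j|\varphi_j|^2\Big\|^2\le C_{\rm LT}B\sum_j\alpha_jK(\varphi_j).\label{LTeq}
\end{equation}

We also need to control pairing kernels $A=\sum_j\alpha_j\varphi_j(x)\varphi_j(y)$. For any $m>0$ and $\Lambda\ge2$,
\begin{align}
\|A_r\|^2&\le\frac1{4\pi}\ln\Big(1+\frac{\Lambda^2}{m^2}\Big)\sum_j\alpha_j^2\big[K(\varphi_j)+m^2\big],\label{tr1}\\
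\int w(r)\|A_r-A_0\|^2dr&\le C\ln\Lambda\,\sum_j\alpha_j^2K(\varphi_j).\label{tr2}
\end{align}
To see this, Fourier transform $A(x,y)$ in $x$ at fixed $y$. Apply the Cauchy-Schwarz inequality on $k\le\Lambda$, with weight $k^2+m^2$ for Eq.~\eqref{tr1} and $k^2$ for Eq.~\eqref{tr2}, and integrate over $y$ using orthonormality. In the second case one uses $\int w(r)|e^{ik\cdot r}-1|^2dr=2[\widetilde W(k)+1]\le2\min(\beta,\ell k)$.

\subsection{Characterization of the quantum states}

In the spirit of the Wigner-measure description of Bose fields~\cite{AmmariNier}, we associate with each Gaussian state the random field
\begin{equation}
\Phi=\sqrt g\,\Big(\phi+\sum_j\sqrt{N_j}\,\xi_j\varphi_j\Big),
\end{equation}
where the $\xi_j$ are independent real standard normal variables. Denoting the average by $\av$, we have $\bar\Phi\equiv\av\Phi=\sqrt g\,\phi$, $\av\cN(\Phi)=\nu$, and $\bar K\equiv\av K(\Phi)=gT$. We also define the Gross-Pitaevskii functional
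\begin{equation}
\cE=K+Q+P,\qquad Q(u)=\frac12\iint W(x-y)|u(x)|^2|u(y)|^2,\qquad P(u)=\frac\gamma6\int|u|^6 .
\end{equation}
Since $\Phi$ also obeys Wick's theorem, $\av Q(\Phi)/g$ and $\av P(\Phi)/g$ are given by Eqs.~\eqref{E2} and \eqref{E3} with $F$ replaced by $F^{\rm cl}=\sum_jN_j\varphi_j(x)\varphi_j(y)$.

For a single mode with $N_1\propto1/g$, we have $F=[1+O(g)]F^{\rm cl}$. Functions of bounded momentum are dense in $H^1$, so
\begin{equation}
\limsup gE_0\le\av\,\cE(u+\xi v)\qquad\text{whenever }\cN(u)+\cN(v)=\nu.\label{trial}
\end{equation}
A coherent state gives the functional $\cE$, and an SVS gives $\cE_s=K+3Q+15P$~\cite{Wang2020}. We denote their infima at $\cN=\nu$ by $e_c(\nu)$ and $e_s(\nu)$. Both are nonpositive, as one sees by spreading out any profile. From $\widetilde W\ge-1$ and Eq.~\eqref{GN},
\begin{equation}
Q(u)\ge-\frac12\int|u|^4\ge-\frac{K(u)\cN(u)}{a_*}.\label{Qlow}
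\end{equation}
A wide Townes profile saturates this bound asymptotically. Hence $e_c<0$ exactly when $\nu>a_*$, and $e_s<0$ exactly when $\nu>a_*/3$.

A real Gaussian variable obeys $\av Z^4\le3(\av Z^2)^2$. Consequently, any two nonnegative quadratic forms of $\Phi$ obey
\begin{equation}
\av[q_1q_2]\le3\,\av q_1\,\av q_2 .\label{three}
\end{equation}
We measure the distance from a single-mode SVS by the deficit in one such inequality,
\begin{equation}
\Delta=3-\frac{\av[K(\Phi)\cN(\Phi)]}{\nu\bar K}\ge0.
\end{equation}
This number is invariant under rescaling of amplitude and length, so we set $\nu=\bar K=1$ for the rest of this subsection. Regard $L^2$ as a real Hilbert space and diagonalize the second moment of $\Phi$. Then $\Phi=\sum_jX_je_j$ with orthonormal $e_j$, $\av X_iX_j=p_j\delta_{ij}$, $p_1\ge p_2\ge\cdots$, and $\sum_jp_j=\sum_jp_jK(e_j)=1$. Wick's theorem gives
\begin{equation}
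\Delta=2\sum_jp_j(1-p_j)K(e_j)+2K(\bar\Phi)\cN(\bar\Phi).
\end{equation}
Write $\Phi=Xe+Y$ with $e=e_1$ and $X=X_1$, and put $b=\av X$ and $\bar Y=\av Y$. For $\Delta\le1/2$ we obtain
\begin{equation}
\av\cN(Y)=1-p_1\le\Delta/2,\qquad \av K(Y)\le\Delta,\qquad \tfrac12\le K(e)\le\tfrac43,\qquad b^4\le6\Delta.\label{stab}
\end{equation}
The first bound uses $1-p_j\ge1-p_1$, and the second uses $p_j\le1/2$ for $j\ge2$. The third follows from $p_1K(e)=1-\av K(Y)$. For the last, $b^2K(e)\le2K(\bar\Phi)+2K(\bar Y)$ and $b^2\le\cN(\bar\Phi)\le1$ give $b^4K(e)\le3\Delta$. Since $f_c\le b^2+1-p_1$ and $p_1\le f_c+N_1/N$,
\begin{equation}
\Delta\to0\quad\text{implies}\quad f_c\to0\ \text{ and }\ N_1/N\to1,\label{crit}
\end{equation}
which characterizes the SVS phase. In the SCS phase, both $f_c$ and $N_1/N$ stay away from zero.

\section{Results}\label{secres}

We first determine the CAN and the energy below it. We then identify the ground state just above the CAN, find its size, and treat large droplets.

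\subsection{Critical atom number}\label{seccan}

The critical atom number of GST is
\begin{equation}
N_{\rm cri}=\frac{a_*}{3g},\label{can}
\end{equation}
for every $\beta$ and $\gamma$, in the following sense. For $\nu>a_*/3$, Eq.~\eqref{trial} gives $\limsup E_0/N\le e_s/\nu<0$. For $\nu\le a_*/3$, we shall prove that $E_0$ is negative for small $g$, that $N_1/N\to1$ in the ground state, and that
\begin{equation}
\lim g\ln|E_0|=-8\pi\lambda_*,\qquad \lambda_*=\frac{a_*-3\nu}{a_*-2\nu}.\label{law}
\end{equation}
Throughout this subsection $t=\nu/a_*\le1/3$, so that $\lambda_*=(1-3t)/(1-2t)$.

\textit{Lower bound on the energy.}---Take any Gaussian state with $E<0$ and define
\begin{equation}
\lambda=\frac g{8\pi}\ln\Big(1+\frac{\Lambda^2N^2}T\Big).
\end{equation}
We call the coherent component and the modes with $N_j>\sqrt N$ dense. They define a random field $\Phi_{\rm d}$ with mean norm $\nu_{\rm d}$ and deficit $\Delta_{\rm d}$, a kinetic energy $T_{\rm d}$, and the kernels
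\begin{equation}
\cG^{\rm d}=\phi(x)\phi^*(y)+\sum_{\rm dense}N_j\varphi_j(x)\varphi_j^*(y),\qquad
\cF^{\rm d}=\phi(x)\phi(y)+\sum_{\rm dense}N_j\varphi_j(x)\varphi_j(y).
\end{equation}
The other modes carry the kinetic energy $T_{\rm p}=T-T_{\rm d}$ and define the pair kernel $A=\sum_{N_j\le\sqrt N}\sqrt{N_j}\,\varphi_j(x)\varphi_j(y)$.

We have $0\le\sqrt{N_j(N_j+1)}-N_j\le1/2$ and $0\le\sqrt{N_j(N_j+1)}-\sqrt{N_j}\le N_j$. Hence the remainders $\cG-\cG^{\rm d}$ and $\cF-\cF^{\rm d}-A$ are bounded in modulus by $\sqrt{n'(x)n'(y)}$, where $n'=\sum_j\min(N_j,\sqrt N)|\varphi_j|^2$. Equations~\eqref{dens}, \eqref{LTeq}, and \eqref{tr1} with $m^2=T/N^2$ give
\begin{equation}
g\|n\|^2\le2tT,\qquad g\|n'\|^2\le C\sqrt g\,T,\qquad g\|\cF^{\rm d}_r\|^2\le2tT_{\rm d},\qquad g\|A_r\|^2\le2\lambda(T_{\rm p}+T/N).\label{four}
\end{equation}
In particular, $|E|\le|E_{2B}|\le C(1+\lambda)T$. The cutoff implies $T\le\Lambda^2N$, and therefore
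\begin{equation}
T\le2\Lambda^2N^2e^{-8\pi\lambda/g},\qquad |E|\le C(1+\lambda)\Lambda^2N^2e^{-8\pi\lambda/g}.\label{Eexp}
\end{equation}

We next show that $\liminf\lambda\ge\lambda_*$. It suffices to consider sequences along which $\lambda$ has a finite limit. By Eq.~\eqref{four}, the remainders contribute $o(T)$ to Eq.~\eqref{E2}, so
\begin{equation}
E_{2B}=\frac1g\av Q(\Phi_{\rm d})+\frac g2\int W(r)J(r)\,dr+o(T),\qquad J(r)=2\,{\rm Re}\int\cF^{{\rm d}*}_rA_r+\|A_r\|^2 .
\end{equation}
Since $\int W=-1$, we have $\int WJ=-J(0)-\int w\,[J(r)-J(0)]$, and
\begin{equation}
|J(r)-J(0)|\le C\sqrt{T/g}\,\Big(\|A_r-A_0\|+\sqrt\lambda\,\|\cF^{\rm d}_r-\cF^{\rm d}_0\|\Big).
\end{equation}
By Eq.~\eqref{tr2}, the first term contributes at most $C\sqrt{g\ln\Lambda}\,T=o(T)$ to the energy. For the second, write $\cF^{\rm d}=\sum_av_a(x)v_a(y)$. Then $|\cF^{\rm d}_r-\cF^{\rm d}_0|^2\le n\sum_a|v_a(\cdot+r)-v_a|^2$. The last sum is a density with at most $\min(4N,r^2T)$ atoms and kinetic energy at most $4T$, so Eq.~\eqref{dens} gives
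\begin{equation}
g\|\cF^{\rm d}_r-\cF^{\rm d}_0\|^2\le CT\min\big(1,|r|\sqrt{T/N}\big).
\end{equation}
Either $\lambda\to0$, or else $T/N\to0$ by Eq.~\eqref{Eexp}. In both cases the second term also contributes $o(T)$, by dominated convergence.

Equation~\eqref{Qlow} gives $\av Q(\Phi_{\rm d})/g\ge-3tzT_{\rm d}$, where $z=(1-\Delta_{\rm d}/3)\nu_{\rm d}/\nu\in[0,1]$, and $z=0$ if there is no dense part. Bounding $J(0)$ by Eq.~\eqref{four} and dropping $E_{3B}\ge0$, we arrive at
\begin{equation}
0>E\ge(1-3tz)T_{\rm d}+(1-\lambda)T_{\rm p}-2\sqrt{t\lambda T_{\rm d}T_{\rm p}}-o(T).
\end{equation}
This quadratic form in $\sqrt{T_{\rm d}}$ and $\sqrt{T_{\rm p}}$ therefore cannot be positive definite in the limit, which requires
\begin{equation}
\lambda\ge\frac{1-3tz}{1-3tz+t}-o(1)\ge\lambda_*-o(1).\label{lam}
\end{equation}
With Eq.~\eqref{Eexp}, this proves that every family of negative-energy states obeys $\limsup g\ln|E|\le-8\pi\lambda_*$.

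\textit{Upper bound on the energy.}---We dress one squeezed mode with pair correlations of the kind familiar from attractive Bose liquids~\cite{Nozieres}. Fix $\lambda\in(\lambda_*,1)$. Choose a real normalized function $v$ with momenta $k\le1$ for which $t'=\nu\int v^4/[2K(v)]$ is so close to $t$ that $\lambda>(1-3t')/(1-2t')$. This is possible because Eq.~\eqref{GN} is sharp and scale invariant. Let
\begin{equation}
k_0=e^{-4\pi\lambda/g},\qquad\varphi_1(x)=k_0v(k_0x),\qquad I=\int\varphi_1^4,\qquad h(r)=\int_{3k_0<k<g}\frac{d^2k}{(2\pi)^2}\frac{e^{ik\cdot r}}{k^2}.
\end{equation}
Then $K(h)=h(0)=[2\lambda+o(1)]/g$ and $\|h\|^2\le1/(36\pi k_0^2)$. Also $|h(r)|\le h(0)$ and $|h(r)-h(0)|\le g^2r^2$.

For a constant $\alpha>0$, consider the real symmetric kernel $A(x,y)=\alpha\,\varphi_1\big(\frac{x+y}2\big)^2h(x-y)$. Its single-particle momenta lie between $2k_0$ and $2g$. Hence $A=\sum_{j\ge2}\alpha_j\varphi_j(x)\varphi_j(y)$ with $\alpha_j\ge0$ and with orthonormal modes orthogonal to $\varphi_1$. We take $\phi=0$ and define $N_j$ for $j\ge2$ by $N_j(N_j+1)=\alpha_j^2$, so that $N_j\le\alpha_j^2$. These modes hold at most $\alpha^2I\|h\|^2=O(1)$ atoms, and we put the remaining $N_1=N-O(1)$ atoms into $\varphi_1$.

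The energy has four parts. First, the modes with $j\ge2$ have kinetic energy at most $\iint|\nabla_xA|^2=\alpha^2I[h(0)+O(1)]$. Thus $gT\le I[\nu^2/(2t')+2\lambda\alpha^2+o(1)]$.

Second, all products $\varphi_i\varphi_j^*$ have momenta below $4g$, where $\widetilde W\le-1+4\ell g$. Expanding in these products shows that the first two terms of Eq.~\eqref{E2} sum to at most $-g(1-4\ell g)\|n\|^2\le-I[\nu^2-o(1)]/g$.

Third, $F=\sqrt{N_1(N_1+1)}\,\varphi_1(x)\varphi_1(y)+A$. For each fixed $r$ we have $g^2\|F_r\|^2/I\to(\nu+2\lambda\alpha)^2$, and this ratio is bounded uniformly in $r$. By dominated convergence, the pairing energy is $-I[(\nu+2\lambda\alpha)^2+o(1)]/(2g)$.

Fourth, the bound on the momenta gives $n\le Ng^2/\pi$. Hence $E_{3B}\le Cg^3(\|n\|^2+\|F_0\|^2)=O(gI)$, which is negligible.

Choosing $\alpha=\nu/[2(1-\lambda)]$, we find
\begin{equation}
\frac{gE}I\le\frac{\nu^2}2\Big[\frac1{t'}-2-\frac1{1-\lambda}\Big]+o(1).
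\end{equation}
The bracket is negative by the choice of $t'$, and $I\propto e^{-8\pi\lambda/g}$. Letting $\lambda$ decrease to $\lambda_*$ completes the proof of Eq.~\eqref{law}.

For a ground state, Eqs.~\eqref{law}, \eqref{Eexp}, and \eqref{lam} force $\lambda\to\lambda_*$. The fraction in Eq.~\eqref{lam} is strictly decreasing in $z$, so $z\to1$. Hence $\nu_{\rm d}\to\nu$ and $\Delta_{\rm d}\to0$, and Eq.~\eqref{crit} applied to $\Phi_{\rm d}$ gives $N_1/N\to1$, as claimed.

Equation~\eqref{can} is about 7\% below the estimate of Ref.~\cite{WSY}. At $g=0.020$ the two formulas give 195 and 209. Equation~\eqref{law} is the GST counterpart of the Hammer-Son law~\cite{HammerSon}, whose exponent in our notation is $1-\nu/a_*$. The two exponents agree only to first order in $\nu$, and both give the dimer energy $e^{-8\pi/g}$ as $\nu\to0$. The rational form of $\lambda_*$ arises because only the pairing term acquires the logarithmic enhancement $1/(1-\lambda)$, while the Hartree and Fock terms keep the bare coupling.

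\subsection{Squeezed vacuum phase}\label{secsvs}

From now on $\nu>a_*/3$, and we write $\eta=N/N_{\rm cri}-1>0$. We shall prove that there is a universal constant $c_0>0$ such that
\begin{equation}
\min\{\nu^2\eta,\ \gamma\beta^2\nu^4\}\le c_0\quad\text{implies}\quad gE_0\to e_s(\nu),\quad f_c\to0,\quad N_1/N\to1\label{svs}
\end{equation}
for every ground state. The SVS phase thus extends beyond the CAN by a fixed relative amount, whatever the 3B coupling. Without 3B repulsion it extends to all atom numbers.

\textit{Reduction to the random field.}---This step holds for all $\nu>a_*/3$. The kernel $R=F-F^{\rm cl}$ has coefficients between $0$ and $\sqrt{N_j}$. Equation~\eqref{tr1} with $m=1$ therefore gives $g^2\|R_r\|^2=o(1)(\bar K+1)$ uniformly in $r$. With Eq.~\eqref{dens}, this yields $gE_{2B}=\av Q+o(1)(\bar K+1)$, where the argument $\Phi$ is understood. Dropping the contact repulsion and using Eqs.~\eqref{three} and \eqref{dens}, we get
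\begin{equation}
\av Q\ge-\tfrac32g^2\iint w(x-y)n(x)n(y)\ge-\tfrac32g^2\|w\|N\|n\|\ge-\beta\nu^{3/2}\bar K^{1/2}.\label{Qw}
\end{equation}
Thus $E\le0$ implies $\bar K\le\beta^2\nu^3+o(1)$. In $gE_{3B}$, the term quadratic in $R$ is nonnegative, and the linear terms are bounded by $Cg^3\|n^2\|\|R_0\|=o(1)$. Combining this with Eq.~\eqref{trial}, every ground state satisfies
\begin{equation}
\av\,\cE(\Phi)-o(1)\le gE_0\le e_s+o(1).\label{red}
\end{equation}

Let $Z_4=\frac12\av\int|\Phi|^4$. Equations~\eqref{Qlow} and \eqref{three} give $-\av Q\le Z_4\le(1+\eta)\bar K$. Since $e_s<0$, it follows that $\bar K$ stays away from zero and that $\bar K+\av P\le Z_4$ for small $g$. Hence $Z_4\ge\bar K$ and $\av P\le\eta\bar K$. The Cauchy-Schwarz inequality gives $4\gamma Z_4^2\le6\nu\,\av P$, so $\gamma\bar K\le3\nu\eta/2$. Altogether,
\begin{equation}
\gamma\nu\bar K\le\tfrac32\min\{\nu^2\eta,\ \gamma\beta^2\nu^4\}+o(1).\label{apriori}
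\end{equation}

\textit{Comparison with single-mode states.}---The main idea is to use each realization of $\Phi$ as the profile of a trial SVS. For any $u\ne0$, we have $e_s\le\cE_s\big(u\sqrt{\nu/\cN(u)}\big)$, which can be rewritten as
\begin{equation}
Q\ge\frac{e_s\cN^2}{3\nu^2}-\frac{K\cN}{3\nu}-\frac{5\nu P}{\cN}.
\end{equation}
We average this over $u=\Phi$. Since $e_s<0$ and $\av\cN^2\le3\nu^2$,
\begin{equation}
\av\,\cE-e_s\ge\tfrac13\bar K\Delta-\big(5\nu\,\av[P/\cN]-\av P\big).\label{main}
\end{equation}
The last bracket vanishes for a single-mode SVS. We show below that, with a universal constant $C_0$,
\begin{equation}
5\nu\,\av[P/\cN]-\av P\le C_0\gamma\nu\bar K^2\Delta.\label{key}
\end{equation}
Taking $c_0=1/(9C_0)$, Eqs.~\eqref{apriori}, \eqref{main}, and \eqref{key} give $\av\,\cE-e_s\ge[\frac16-o(1)]\bar K\Delta$. Equation~\eqref{red} then yields $gE_0\to e_s$ and $\Delta\to0$, and Eq.~\eqref{svs} follows from Eq.~\eqref{crit}.

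\textit{Proof of Eq.~\eqref{key}.}---By scaling we may set $\nu=\bar K=1$. With $S(u)=\int|u|^6$, we must show that $5\av[S/\cN]-\av S\le C\Delta$. All constants in this proof are universal. For $\Delta\ge1/2$, the claim follows from $S/\cN\le C_3K^2$ and $\av K^2\le3$.

For $\Delta<1/2$, we use the decomposition $\Phi=Xe+Y$ and Eq.~\eqref{stab}. Let $\zeta=\|Y\|_{H^1}$, so that $\av\zeta^2\le3\Delta/2$. Let $L(Y)=6\,{\rm Re}\int|e|^4e^*Y$, so that $|L(Y)|\le C\zeta$. Every realization obeys
\begin{align}
S(\Phi)&\ge X^6S(e)+X^5L(Y),\\
S(\Phi)/\cN(\Phi)&\le X^4S(e)+X^3L(Y)+C(X^2\zeta^2+\zeta^4).
\end{align}
The first line expresses the convexity of $S$. For $\zeta\le|X|$, the second follows by expanding $S$ in $Y$ and using $\cN(\Phi)\ge X^2$. For $\zeta>|X|$, both $S/\cN\le C_3K(\Phi)^2$ and $|X^3L(Y)|$ are at most $C\zeta^4$.

Since $\av X^2=p_1$ and $\av[XY]=0$, Gaussian integration by parts gives
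\begin{align}
\av X^4&=3p_1^2-2b^4, & \av X^6&=15p_1^3-30p_1b^4+16b^6,\notag\\
\av[X^3Y]&=-2b^3\bar Y, & \av[X^5Y]&=(16b^5-20p_1b^3)\bar Y.
\end{align}
Using Eq.~\eqref{three} for $X^2\zeta^2$ and $\zeta^4$, we obtain
\begin{equation}
5\av[S/\cN]-\av S\le S(e)\big[15(1-p_1)+20b^4\big]+C|b|^3\|\bar Y\|_{H^1}+C\,\av\zeta^2 .
\end{equation}
Because $|b|\le1$, we have $|b|^3\|\bar Y\|_{H^1}\le b^4+\av\zeta^2$. Every term is therefore at most $C\Delta$ by Eq.~\eqref{stab}, which proves Eq.~\eqref{key}.

\subsection{Radial size}

Below the CAN, the uncertainty relation $\sigma^2\ge N/T$ and Eq.~\eqref{Eexp} show that the root-mean-square radius is exponentially large, $\liminf g\ln\sigma\ge4\pi\lambda_*$. Above the CAN, we first take the limit \eqref{limit} and then let $\eta\to0$. The normalized density then approaches a translate of $\kappa^2u_T^2(\kappa x)/a_*$ in $L^1$, with
\begin{equation}
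\frac1\kappa\simeq\frac{3\ell_*}{2\eta},\qquad \frac{E_0}N\simeq-\frac{4\eta^3}{27\ell_*^2},\qquad
\ell_*=\frac{\ell}{2a_*}\int\frac{d^2k}{(2\pi)^2}\,k\,\big|\widetilde{u_T^2}(k)\big|^2.\label{size}
\end{equation}
These laws are set by the dipolar tail and do not involve $g_3$. For short-range forces the width diverges only as $\eta^{-1/2}$~\cite{Pan2022,Nguyen}.

Given Sec.~\ref{secsvs}, the derivation follows the standard compactness method~\cite{GuoSeiringer}. Since $\Delta\to0$, Eq.~\eqref{stab} shows that $\Phi$ differs from an SVS field $\xi u$ with $\cN(u)=\nu$ by a Gaussian field whose mean-square $H^1$ norm vanishes. Thus $\cE_s(u)\to e_s$, and $gn-|u|^2\to0$ in $L^1$. Write $u(x)=\sqrt{\nu/a_*}\,\kappa v(\kappa x)$ with $\cN(v)=K(v)=a_*$. Then
\begin{equation}
\frac{\cE_s(u)}{\nu\kappa^2}=1-\frac{1+\eta}{2a_*}\int|v|^4+\frac{1+\eta}{2a_*}\int\frac{d^2k}{(2\pi)^2}\big[\widetilde W(\kappa k)+1\big]\big|\widetilde{|v|^2}(k)\big|^2+\frac{5\gamma\nu^2\kappa^2}{2a_*^3}\int|v|^6 .
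\end{equation}
The choice $v=u_T$ gives $e_s/\nu\le-\eta\kappa^2+(1+\eta)\ell_*\kappa^3+C\kappa^4$ for every $\kappa$. Conversely, negative energy forces $\int|v|^4\to2a_*$ as $\eta\to0$. Such optimizing sequences converge to $u_T$ in $H^1$, up to translations and phases~\cite{Weinstein86,Kwong}. The term containing $\widetilde W+1$ is at most $\eta$, so $\kappa\to0$. Fatou's lemma then gives $\cE_s(u)/\nu\ge-\eta\kappa^2+[1-o(1)]\ell_*\kappa^3$. Minimizing the two bounds over $\kappa$ yields Eq.~\eqref{size}.

\subsection{Squeezed coherent phase}

Let $\gamma>0$. We shall prove that every ground state satisfies
\begin{align}
\liminf N_1/N&>0 &&\text{for every }\nu,\label{never}\\
\limsup\,(1-f_c)&\le C\nu^{-1/4}\sqrt{\ln\nu} &&\text{for large }\nu,\label{large}
\end{align}
where $C$ now depends only on $\beta$ and $\gamma$. Large droplets are therefore in the SCS phase. Since $f_c$ tends to zero throughout the SVS range, a genuine phase transition must occur at a finite $\nu$. On the other hand, macroscopic squeezing does not vanish at any $\nu$, which explains the crossover seen numerically in Ref.~\cite{WSY}.

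\textit{Persistence of squeezing.}---By Sec.~\ref{seccan}, we need only consider $\nu>a_*/3$. We first note that the dilation $u(x)\to u(x/s)$ with $s>1$ keeps $K$ fixed, multiplies $\cN$ and $P$ by $s^2$, and changes $Q$ to at most $s^2Q$. If $\cE(u)<0$, it strictly lowers the energy. Hence $\cE(u)\ge e_c(\nu)$ whenever $\cN(u)\le\nu$, and the inequality is strict if $\cE(u)<0$ and $\cN(u)<\nu$.

Suppose that $N_1/N\to0$ along a sequence of ground states. Equation~\eqref{LTeq} gives $\|gn_s\|^2\le CgN_1\bar K\to0$. As $|G|$ and $|F^{\rm cl}|$ are bounded by $\sqrt{n_s(x)n_s(y)}$, it follows that $\av Q-Q(\bar\Phi)\to0$. The functionals $K$ and $P$ are convex, so Jensen's inequality and Eq.~\eqref{red} give $gE_0\ge\cE(\bar\Phi)-o(1)\ge e_c-o(1)$. To reach a contradiction, it suffices to find a trial field in Eq.~\eqref{trial} with energy below $e_c$. For $\nu\le a_*$ the SVS does this, because $e_s<0=e_c$.

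For $\nu>a_*$, the infimum $e_c<0$ is attained at some $u\ge0$. Indeed, a minimizing sequence is bounded in $H^1$ by Eq.~\eqref{Qw}. Since $w$ is radially decreasing, rearrangement lets us take the sequence radial and nonnegative~\cite{LiebLoss}. A subsequence then converges strongly in $L^4$~\cite{Strauss}, and its limit has $\cE(u)\le e_c$. The dilation argument shows that $\cN(u)=\nu$.

This minimizer solves the Gross-Pitaevskii equation with some chemical potential $\mu$, and it lies in $H^3$ by elliptic regularity. For real $v$, the second-order term of $(\cE-\mu\cN)(u+v)$ is
\begin{equation}
\mathcal H(v)=K(v)+\int Vv^2-2\iint w(x-y)\,u(x)v(x)\,u(y)v(y),
\end{equation}
with a bounded function $V$. Translation invariance gives $\mathcal H(v)=0$ for $v=\partial_1u$. As $uv=\partial_1u^2/2$ takes both signs and $w>0$, the usual Perron-Frobenius argument gives $\mathcal H(|v|)<0$. The field $\sqrt{1-\epsilon^2\cN(v)/\nu}\;u+\epsilon\xi|v|$ has mean norm $\nu$, and its mean energy is $e_c+\epsilon^2\mathcal H(|v|)+O(\epsilon^3)$. This is below $e_c$ for small $\epsilon$, which proves Eq.~\eqref{never}.

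\textit{Large droplets.}---Let $m_p(x)=\av|\Phi(x)|^p$. Equation~\eqref{Qlow} and completion of a square give
\begin{equation}
\av\,\cE\ge\int\Big(-\frac{m_4}2+\frac{\gamma m_6}6\Big)\ge-\frac3{8\gamma}\int\frac{m_4^2}{m_6}.
\end{equation}
At each point, a rotation of the phase gives $|\Phi|^2=\sum_{i=1,2}(b_i+s_i\xi_i')^2$, with independent standard normal $\xi_i'$ and $s_1^2+s_2^2=gn_s$. The first three cumulants of this variable are
\begin{equation}
c_1=\sum_i(s_i^2+b_i^2)=gn,\qquad c_2=\sum_i(2s_i^4+4s_i^2b_i^2),\qquad c_3=\sum_i(8s_i^6+24s_i^4b_i^2).
\end{equation}
The Cauchy-Schwarz inequality gives $c_2^2\le c_1c_3$. Also $(gn_s)^2\le c_2\le2c_1^2$ and $c_3\le8c_1^3$. With $m_4=c_1^2+c_2$ and $m_6=c_1^3+3c_1c_2+c_3$, we find
\begin{equation}
c_1m_6-m_4^2=c_1^2c_2+c_1c_3-c_2^2\ge c_1^2(gn_s)^2,\qquad m_6\le15c_1^3 .
\end{equation}
Hence $m_4^2/m_6\le gn-gn_s^2/(15n)$. Since $\int n_s^2/n\ge N(1-f_c)^2$,
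\begin{equation}
\av\,\cE\ge-\frac{3\nu}{8\gamma}+\frac{\nu}{40\gamma}(1-f_c)^2 .\label{bulk}
\end{equation}

For an upper bound, take a coherent state with $u^2=3/(2\gamma)$ on a disk of radius $\rho_0\sim\sqrt\nu$, with $u$ falling linearly to zero over a unit distance. We have
\begin{equation}
Q(u)=-\frac12\int u^4+\frac14\int w(r)\|u^2(\cdot+r)-u^2\|^2dr .
\end{equation}
The squared norm is at most $C\rho_0\min(|r|,\rho_0)$, and $w\le C|r|^{-3}$, so the last integral is $O(\rho_0\ln\rho_0)$. The kinetic energy and the other edge terms are $O(\rho_0)$. Thus $\limsup gE_0\le-3\nu/(8\gamma)+C\sqrt\nu\ln\nu$. Comparison with Eqs.~\eqref{red} and \eqref{bulk} proves Eq.~\eqref{large}.

\section{Conclusion}\label{secconc}

We have bounded the energy of a quasi-2D dipolar condensate over the whole manifold of pure Gaussian states. In the weak-coupling limit, extensive binding sets in exactly at $N_{\rm cri}=a_*/(3g)$, and no choice of profile, displacement, or multimode squeezing lowers this number. Below it, the gas is an exponentially weakly bound SVS with the exponent given in Eq.~\eqref{law}. Just above it, the ground state is a single-mode SVS whose width diverges as $(N-N_{\rm cri})^{-1}$. With 3B repulsion, large droplets form an SCS whose coherent fraction approaches unity but never reaches it.

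These are statements about GST at fixed mean atom number. The factor of three reflects the large number fluctuations of the SVS~\cite{Shi2019} and should not be expected in a sample of sharply defined atom number. We have not estimated the corrections at finite $g$, and the constant $c_0$ is not optimized. The location and order of the SVS-to-SCS transition, the number of squeezed modes in the SCS phase, and the double dip of the radial size reported in Ref.~\cite{WSY} remain open to proof.

\begin{thebibliography}{99}
\bibitem{Schmitt} M. Schmitt, M. Wenzel, F. B\"ottcher, I. Ferrier-Barbut, and T. Pfau, Nature \textbf{539}, 259 (2016).
\bibitem{Chomaz} L. Chomaz \textit{et al.}, Phys. Rev. X \textbf{6}, 041039 (2016).
\bibitem{Cabrera} C. R. Cabrera \textit{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{Petrov15} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
\bibitem{Wachtler} F. W\"achtler and L. Santos, Phys. Rev. A \textbf{93}, 061603 (2016).
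\bibitem{Shi2018} T. Shi, E. Demler, and J. I. Cirac, Ann. Phys. \textbf{390}, 245 (2018).
\bibitem{Shi2019} T. Shi, J. Pan, and S. Yi, ``Trapped Bose-Einstein condensates with attractive $s$-wave interaction,'' arXiv:1909.02432.
\bibitem{Wang2020} Y. Wang, L. Guo, S. Yi, and T. Shi, Phys. Rev. Research \textbf{2}, 043074 (2020).
\bibitem{Pan2022} J. Pan, S. Yi, and T. Shi, Phys. Rev. Research \textbf{4}, 043018 (2022).
\bibitem{Tian2023} Y. Tian, J. Pan, T. Shi, and S. Yi, ``Macroscopic squeezing in quasi-one-dimensional two-component Bose gases,'' Commun. Theor. Phys. (2023).
\bibitem{WSY} Y. Wang, T. Shi, and S. Yi, ``Self-bound droplets in quasi-two-dimensional dipolar condensates,'' arXiv:2112.09314.
\bibitem{Chiao} R. Y. Chiao, E. Garmire, and C. H. Townes, Phys. Rev. Lett. \textbf{13}, 479 (1964).
\bibitem{Weinstein83} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).
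\bibitem{Nguyen} D.-T. Nguyen, ``Homogeneous attractive Bose-Einstein condensates with repulsive three-body interactions: the two-dimensional case,'' arXiv:2608.29875.
\bibitem{Schubert} M. Schubert, T. Bland, M. J. Mark, F. Ferlaino, and S. Reimann, ``Soliton-to-droplet crossover in a dipolar Bose gas in one and two dimensions,'' arXiv:2601.22955.
\bibitem{HammerSon} H.-W. Hammer and D. T. Son, Phys. Rev. Lett. \textbf{93}, 250408 (2004).
\bibitem{Petrov24} D. S. Petrov, ``Beyond-mean-field analysis of the Townes soliton and its breathing mode,'' arXiv:2412.17078.
\bibitem{Giovanazzi} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett. \textbf{89}, 130401 (2002).
\bibitem{Fischer} U. R. Fischer, Phys. Rev. A \textbf{73}, 031602 (2006).
\bibitem{Kwong} M. K. Kwong, Arch. Ration. Mech. Anal. \textbf{105}, 243 (1989).
\bibitem{HO} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A \textbf{16}, 1782 (1977).
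\bibitem{LT} E. H. Lieb and W. E. Thirring, in \textit{Studies in Mathematical Physics} (Princeton University Press, 1976), p. 269.
\bibitem{AmmariNier} Z. Ammari and F. Nier, Ann. Henri Poincar\'e \textbf{9}, 1503 (2008).
\bibitem{Nozieres} P. Nozi\`eres and D. Saint James, J. Phys. (Paris) \textbf{43}, 1133 (1982).
\bibitem{GuoSeiringer} Y. Guo and R. Seiringer, Lett. Math. Phys. \textbf{104}, 141 (2014).
\bibitem{Weinstein86} M. I. Weinstein, Commun. Partial Differ. Equ. \textbf{11}, 545 (1986).
\bibitem{LiebLoss} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed. (American Mathematical Society, 2001), Chaps. 3 and 7.
\bibitem{Strauss} W. A. Strauss, Commun. Math. Phys. \textbf{55}, 149 (1977).
\end{thebibliography}

\end{document}
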